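\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\far}{\mathcal{F}^{\mathrm{ar}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{Weak positivity for transcendental foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every foliation on a complex projective variety has a largest
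subfoliation which is closed under $p$-th powers modulo almost all primes, and that
the cotangent sheaf of the quotient is an iterated extension of weakly positive
sheaves. There is no hypothesis on the rank, the dimension or the singularities.
Conjecturally this subfoliation is the algebraic part of the foliation.
As an application, a rank 2 foliation with one irrational singularity is either
covered by tangent rational curves or has nef cotangent sheaf on very general curves.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Varieties are defined over $\bb C$ unless we say otherwise.
Let $\cF\subset T_X$ be a foliation on a normal projective variety.
Foliated Mori theory starts from the principle that positivity of $\cF$ produces
algebraic subvarieties of the leaves. This goes back to Miyaoka \cite{Miy87} and
Bogomolov--McQuillan \cite{BM16}. It supplies the rational curves in Spicer's cone
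theorem \cite{Spi20} and in the later work surveyed in \cite{CS26}.

Suppose that $X$ is smooth and that $\cF$ is purely transcendental, i.e. it has no non-zero
algebraically integrable subfoliation. Then every torsion free quotient of $\cF^*$ has
pseudo-effective determinant \cite{CP19}, and $\cF^*$ is pseudo-effective
\cite[\S 8]{Dru18}, \cite{HP19}. Neither result prevents $\cF$ from having a subbundle of
positive degree on a curve $C$ through a general point. The Bogomolov--McQuillan theorem
handles the cases where all of $\cF|_C$ is ample, or where $C$ is a general complete
intersection \cite{KST07}. Our aim is to prove positivity of the sheaf $\cF^*$ in every direction.

Call a foliation \emph{arithmetically integrable} if its reduction modulo almost every
prime $p$ is closed under $p$-th powers. Algebraically integrable foliations have this
property. The main result is:

\begin{theorem}\label{main}
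Let $\cF$ be a foliation on a normal projective variety. Then $\cF$ has a largest
arithmetically integrable subfoliation $\far$, and there is a canonical chain of foliations
\[
\cF=\cF_0\supsetneq \cF_1\supsetneq\dots\supsetneq\cF_k=\far
\]
such that every sheaf $(\cF_i/\cF_{i+1})^*$ is weakly positive.
\end{theorem}

Say that a sheaf is \emph{nef on very general curves} if it is nef on every projective curve
which avoids a fixed closed subset of codimension at least 2 and is not contained in a fixed
countable union of proper subvarieties. We get a statement of Bogomolov--McQuillan type
with no condition on the quotient bundle:

\begin{corollary}\label{curves}
The sheaf $(\cF/\far)^*$ is nef on very general curves. In particular, on such a curve $C$
every ample subbundle of $\cF|_C$ is contained in $\far|_C$.
\end{corollary}

We would like to replace $\far$ by the largest algebraically integrable subfoliation, and
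we are not able to do this in general. The two agree if the conjecture of
Ekedahl, Shepherd-Barron and Taylor \cite{ESBT} holds, namely that arithmetically integrable
foliations are algebraically integrable. See \cite{Bos01} and \cite{Liu26} for work on this
conjecture. The following is the only conditional statement in the paper.

\begin{corollary}\label{conditional}
Assume the Ekedahl--Shepherd-Barron--Taylor conjecture. Then the cotangent sheaf of a purely
transcendental foliation is, outside a subset of codimension 2, an iterated extension of weakly
positive sheaves. In particular it is nef on very general curves.
\end{corollary}

A single singular point can make the conjecture unnecessary. In rank 2, which is the setting
of \cite{Spi20}, we prove:

\begin{theorem}\label{ranktwo}
Let $\cF$ be a rank 2 foliation on a normal projective variety $X$ which is not arithmetically
integrable. Then either $X$ is covered by rational curves tangent to $\cF$, or $\cF^*$ is nef on
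very general curves.

The hypothesis holds if $X$ is a threefold and $\cF$ is defined, in formal coordinates at some
smooth point of $X$, by $\sum\lambda_i\,dx_i/x_i$ with some ratio $\lambda_i/\lambda_j\in\bb C\setminus\bb Q$.
\end{theorem}

In arbitrary rank we have:

\begin{theorem}\label{irrational}
Let $\cF$ be a rank $r$ foliation on a normal projective variety $X$ of dimension $n$.
Suppose that $\cF$ contains $r$ vector fields vanishing at a smooth point of $X$, whose linear parts
are diagonal and span an $r$-dimensional subspace $\mathfrak a\subset\bb C^n$ with
$\mathfrak a\cap\bb Q^n=0$. Then $\cF^*$ is weakly positive.
\end{theorem}

When the rank is larger than the co-rank, the method also produces positive subsheaves of small rank:

\begin{theorem}\label{smallrank}
Let $\cF$ be a foliation of co-rank $q\geq1$ on a normal projective variety $X$. Suppose that $\cF$
contains a vector field vanishing at a smooth point of $X$, whose eigenvalues there are linearly
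independent over $\overline{\bb Q}$. Then there is a subfoliation $\cK\subset\cF$ such that
$1\le\rk(\cF/\cK)\le q$ and $(\cF/\cK)^*$ is weakly positive.
\end{theorem}

Here is the idea of the proof. In characteristic $p$ the map $v\mapsto v^p$ induces a $p$-linear map
$\cF\to T_X/\cF$, the $p$-curvature. Let $\cK$ be its kernel and let $F$ be the Frobenius.
\begin{enumerate}
\item Taking jets of the $p$-curvature, we embed $F^*(\cF/\cK)$ generically in a vector bundle which does
not depend on $p$. So $(\cF/\cK)^*$ is positive up to an error of size $1/p$.
\item It follows that the kernels form a bounded family as $p$ varies. They therefore lift to characteristic zero.
\item We show that the positivity lifts as well. The sections we have found lie in degree $p$ and need not lift,
so we compare volumes instead. This is Theorem \ref{lifting}, which does not involve foliations.
\item A computation modulo $p^2$ shows that $\cK$ is a foliation, and so the argument can be repeated.
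\end{enumerate}

The closest earlier work is in co-rank 1, where $\cF/\cK$ has rank at most 1. Loray, Pereira and Touzet
\cite{LPT18} used the bounded degree of the $p$-curvature to study foliations with trivial canonical class.
Mendson and Pereira \cite{MP24} studied its kernel, proved that it is integrable when the foliation
lifts modulo $p^2$, and lifted it to characteristic zero on projective spaces. Steps (2) and (4) follow
their strategy. The commutator used in (4) is the one that defines the Poisson bracket on the centre
of the Weyl algebra, see \cite{BK05}.

\section{Set up and basic results}

\subsection{Foliations}
A {\bf foliation} on a normal variety $X$ is a saturated subsheaf $\cF\subset T_X$ with
$[\cF,\cF]\subset\cF$. A {\bf subfoliation} is a foliation contained in $\cF$.
A saturated subsheaf of $T_X$ is determined by its generic stalk, which is a vector space of
derivations of the function field. We use the same letter for both, and in this way we transfer
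such sheaves to any birational model.

The next lemma will be used several times.

\begin{lemma}\label{descent}
Let $K$ be a field and let $V\subset K^m$ be a subspace which is stable under a set $\Theta$ of
derivations of $K$, acting on coordinates. Then $V$ has a basis whose entries are killed by $\Theta$.
\end{lemma}
\begin{proof}
Take the basis in reduced echelon form. A derivative of a basis vector lies in $V$ and vanishes in all
pivot positions, so it is zero.
\end{proof}

\subsection{Weak positivity}
We write $S^{[m]}$ for the reflexive symmetric power, and use the following form of Viehweg's
definition \cite{Vie83}.

\begin{defn}
Let $H$ be a very ample divisor on a normal projective variety. A torsion free sheaf $\cE$ is
{\bf weakly positive} if for every $\epsilon>0$ there is a constant $c$ such that
$S^{[m]}\cE\otimes\cO(kH)$ is generated by global sections at the generic point whenever $m\geq0$ and
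$k\geq\epsilon m+c$.
\end{defn}

This does not depend on $H$. A line bundle is weakly positive exactly when it is pseudo-effective.

\begin{lemma}\label{wp}
\begin{enumerate}
\item Direct sums of weakly positive sheaves are weakly positive. So is any torsion free sheaf which receives
a generically surjective map from a weakly positive sheaf.
\item Let $\mu:X'\to X$ be a birational morphism of normal projective varieties. If $\cE'$ is weakly
positive on $X'$ and agrees with $\cE$ over the complement of a subset of codimension 2 in $X$, then
$\cE$ is weakly positive.
\item A weakly positive sheaf is nef on very general curves.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $S^m(\cE_1\oplus\cE_2)=\bigoplus_{i+j=m}S^i\cE_1\otimes S^j\cE_2$ and the definition.
For (2), if $H'$ is very ample on $X'$ then $e\mu^*H-H'$ has a non-zero section for some $e$, and sections
of reflexive sheaves extend across codimension 2.

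For (3), consider the countably many sheaves $S^{[m]}\cE\otimes\cO(kH)$ which are generically generated.
Let $C$ be a curve along which $\cE$ is locally free, passing through a point where all of them are generated.
If $L$ is a line bundle quotient of the pull back of $\cE$ to a smooth finite cover of $C$, then
$m\deg L+k\deg H\geq0$ for all these $m,k$. Letting $k/m\to0$ gives $\deg L\geq0$.
\end{proof}

\begin{example}
In Theorem \ref{main} some subfoliation has to be removed even if $K_\cF$ is nef. Indeed, the cotangent
bundle of a K3 surface is not pseudo-effective \cite{BDPP13}.

Nor can we ask for nefness on all curves. Let $\pi:X\to A$ be a double cover of a simple abelian threefold
branched along a smooth ample divisor, and let $\cF$ be the pull back of a linear foliation of rank 2.
Along the ramification divisor, and away from its own singular points, $\cF$ contains the ample line bundle
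$\ker d\pi$.
\end{example}

\subsection{Reduction modulo $p$}
A {\bf model} for finitely many complex varieties, sheaves and maps is a choice of such objects over
$S=\operatorname{Spec}R$ which gives the original ones after base change. Here $R\subset\bb C$ is a finitely
generated ring, smooth over $\bb Z$. For a closed point $s\in S$ we write $X_s,\cF_s,\dots$ for the
fibres, and $p$ for the characteristic of the finite field $k(s)$.

A property holds for {\bf almost all} $s$ if it holds at the closed points of a non-empty open set.
We shrink $S$ without comment. Thus we may assume that the sheaves involved are flat over $S$, and that
smoothness, ampleness, geometric irreducibility, dominance and exactness pass to the fibres.

We also enlarge $R$ when needed. If $S'\to S$ is the resulting map, the image of a non-empty open subset of
$S'$ contains a non-empty open subset of $S$. Hence ``almost all'' does not depend on the model. Moreover, if
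$\Sigma\subset S$ is a dense set of closed points, the closed points of $S'$ above $\Sigma$ are dense.

\begin{defn}
A saturated subsheaf $\cG$ of a foliation $\cF$ is {\bf $p$-closed in $\cF$} if, for almost all $s$, we have
$v^p\in\cF_s$ for all $v\in\cG_s$. The foliation $\cF$ is {\bf arithmetically integrable} if it is
$p$-closed in itself.
\end{defn}

\section{The kernel of the $p$-curvature}

In this section $K$ is the function field of an $n$-dimensional variety over a perfect field of
characteristic $p$, and $\cF\subset\operatorname{Der}(K)$ is a subspace of dimension $r$ closed under
the bracket.

By the formulas of Jacobson and Hochschild, for $u,v\in\cF$ and $f\in K$ we have
$(u+v)^p\equiv u^p+v^p$ and $(fv)^p\equiv f^pv^p$ modulo $\cF$. So the {\bf $p$-curvature}
\[
\psi:\cF\longrightarrow\operatorname{Der}(K)/\cF,\qquad v\longmapsto v^p,
\]
is $p$-linear, and its kernel is a $K$-subspace.

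Choose $x_1,\dots,x_r\in K$ whose differentials restrict to a basis of $\cF^*$, and let $D_1,\dots,D_r$ be
the dual basis of $\cF$. The $D_i$ commute, because $[D_i,D_j]$ lies in $\cF$ and kills each $x_l$.
The derivations $D_i^p$ also kill each $x_l$. Therefore
\begin{equation}\label{kernel}
\sum a_iD_i\in\ker\psi\quad\text{if and only if}\quad\sum a_i^pD_i^p=0.
\end{equation}

\begin{lemma}\label{bracket}
Suppose that $K=\Lambda/p\Lambda$ for a flat $\bb Z/p^2$-algebra $\Lambda$, and that the $D_i$ lift to commuting
derivations of $\Lambda$. Then $\ker\psi$ is closed under the bracket.
\end{lemma}
\begin{proof}
Let $D$ be a derivation of $\Lambda$ and let $b\in\Lambda$. We need two identities.
For $0<j<p$ both $\binom pj$ and $D^j(b^p)$ are divisible by $p$. So, as operators on $\Lambda$,
\begin{equation}\label{id1}
D^p\circ b^p=b^pD^p+D^p(b^p).
\end{equation}
Next, $D^p(b^p)$ is the sum of the terms $\binom{p}{k_1,\dots,k_p}\prod D^{k_i}b$ over $k_1+\dots+k_p=p$.
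Cyclic rotation acts freely on the indices other than $(1,\dots,1)$, and the multinomial coefficient is
divisible by $p$ unless some $k_i=p$. Since $p!\equiv-p$ modulo $p^2$, we get
\begin{equation}\label{id2}
D^p(b^p)=p\,b^{p-1}D^pb-p\,(Db)^p.
\end{equation}

Now take $u=\sum a_iD_i$ and $v=\sum b_iD_i$ in $\ker\psi$, and lift the $a_i$, $b_i$ and $D_i$ to $\Lambda$.
Put $A=\sum a_i^pD_i^p$ and $B=\sum b_i^pD_i^p$. By \eqref{kernel} these additive operators map $\Lambda$ into
$p\Lambda$, so $AB=BA=0$. As the $D_i$ commute, \eqref{id1} gives
\[
0=AB-BA=\sum_j\big(A(b_j^p)-B(a_j^p)\big)D_j^p.
\]
By \eqref{id2} we have $A(b_j^p)=p\,b_j^{p-1}A(b_j)-p\,u(b_j)^p=-p\,u(b_j)^p$, and likewise
$B(a_j^p)=-p\,v(a_j)^p$. By flatness, $\sum_j(u(b_j)-v(a_j))^pD_j^p=0$ on $K$.
By \eqref{kernel} this says that $[u,v]\in\ker\psi$.
\end{proof}

The hypothesis of Lemma \ref{bracket} holds for $\cF_s$, for almost all $s$, whenever $\cF$ is a complex
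foliation. To see this, choose the $x_i$ and $D_i$ in characteristic zero. Since $S$ is smooth over $\bb Z$,
the point $s$ lifts to $W_2(k(s))$. Take for $\Lambda$ the local ring at the generic point of the corresponding
lift of $X_s$.

In co-rank at least 2 a derivation outside $\ker\psi$ may still have $p$-curvature which is linearly dependent,
over $K$, on the $p$-curvatures of other derivations. Passing to jets removes these dependencies.

\begin{lemma}\label{wronskian}
Let $\sigma_1,\dots,\sigma_m\in K^M$ be linearly independent over $K^p$, with $m\le p$. Then their jets of
order $m-1$ are linearly independent over $K$.
\end{lemma}
\begin{proof}
Form the $M\times m$ matrix with columns $\sigma_i$. Let $V_j\subset K^m$ be the span of the partial derivatives
of order at most $j$ of its rows, taken with respect to a separating transcendence basis.
We must show that $V_{m-1}=K^m$.

If $V_j=V_{j+1}$ then $V_j$ is stable under all derivations. By Lemma \ref{descent} it is then defined
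over $K^p$, and so it equals $K^m$ by hypothesis. Thus the $V_j$ increase strictly until they reach $K^m$.
Since $V_0\neq0$, the claim follows.
\end{proof}

\begin{lemma}\label{rankbound}
Suppose that $r<n$ and that every element of $K$ killed by $\cF$ is a $p$-th power.
Then $1\le\dim(\cF/\ker\psi)\le n-r$.
\end{lemma}
\begin{proof}
Let $V=\{c\in K^r:\sum c_iD_i^p=0\}$. The $D_i^p$ lie in the space of derivations killing $x_1,\dots,x_r$,
so $V$ has codimension at most $n-r$. As $D_j$ commutes with $D_i^p$, the space $V$ is stable under each $D_j$.
By Lemma \ref{descent} it has a basis with entries in $K^p$. Then \eqref{kernel} gives $\dim\ker\psi\geq\dim V$,
which is the upper bound.

If $\psi=0$, then by Jacobson's correspondence the field killed by $\cF$ has degree $p^{n-r}>1$ over $K^p$.
This is excluded by hypothesis.
\end{proof}

\section{Lifting positivity to characteristic zero}

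Throughout this section $Y$ is a smooth complex projective variety of dimension $d$.
We write $\mathbf B(L)$ for the stable base locus of a $\bb Q$-divisor $L$.
We use three known results.

\begin{itemize}
\item[(a)] If $L$ is big on $Y$ and $\delta>0$, there is a birational morphism $\mu$ from a smooth projective
variety and a decomposition $\mu^*L\sim_{\bb Q}M+G$, with $M$ ample and $G$ effective, such that
$M^d\geq\vol(L)-\delta$ and $M^{d-1}\cdot G\le\delta$. This is Fujita approximation together with the
orthogonality estimate \cite[Theorem 4.1]{BDPP13}.
\item[(b)] Fujita approximation holds in positive characteristic \cite{Tak07}. That is, the volume of a big divisor
is the supremum of the volumes of the ample $\bb Q$-divisors which lie below it on birational models.
\item[(c)] Let $L$ be big on $Y$ and let $Z\subsetneq Y$ be a subvariety. If the asymptotic order of vanishing
$\ord_Z\|L\|$ is zero, then $Z\not\subset\mathbf B(L+A)$ for every ample $\bb Q$-divisor $A$
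\cite[Proposition 2.8]{ELMNP06}.
\end{itemize}

\begin{lemma}\label{volume}
Let $L$ be a $\bb Q$-divisor on $Y$ and let $\eta>0$. Then for almost all $s$
\[
\vol(L)\le\vol(L_s)\le\vol(L)+\eta .
\]
\end{lemma}
\begin{proof}
The first inequality is semicontinuity of $h^0$.

For the second we may assume that $L$ is big. Otherwise, by continuity of the volume, we can add an ample
divisor to $L$ so that it becomes big with arbitrarily small volume.

Choose $\mu^*L\sim_{\bb Q}M+G$ as in (a). For almost all $s$ the divisor $M_s$ is ample.
Let $B$ be an ample $\bb Q$-divisor lying below $L_s$ on some birational model. Pull everything back to a
common model. The Khovanskii--Teissier inequality gives
\[
B^d\,(M^d)^{d-1}\le(B\cdot M_s^{d-1})^d\le(\mu^*L\cdot M^{d-1})^d\le(M^d+\delta)^d .
\]
By (b), $\vol(L_s)\le(M^d+\delta)^d/(M^d)^{d-1}$. The right hand side tends to $\vol(L)$ as $\delta\to0$.
\end{proof}

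\begin{theorem}\label{lifting}
Let $D$ be a divisor on $Y$, let $H$ be an ample divisor and let $Z\subset Y$ be a subvariety.
Suppose that for every rational $\epsilon>0$ there is a dense set of closed points $s$ with
$Z_s\not\subset\mathbf B(D_s+\epsilon H_s)$. Then $Z\not\subset\mathbf B(D+\epsilon H)$ for every rational
$\epsilon>0$.
\end{theorem}
\begin{proof}
Fix $\epsilon$, and put $A=\epsilon H$ and $L=D+2A$. Let $\Sigma$ be the dense set given by the hypothesis.
For $s\in\Sigma$ some multiple of $L_s-A_s$ has a section $\tau$ which does not vanish on $Z_s$.
In particular $\vol(L_s)\geq A^d$, so $L$ is big by Lemma \ref{volume}. This settles the case $Z=Y$.

Suppose that $Z\neq Y$. On a smooth birational model of $Y$ choose a prime divisor $E$ with $\ord_E=\ord_Z$.
We use the same letters for divisors on $Y$ and their pull backs. Fix a rational number $t>0$.
After shrinking $S$, for $s\in\Sigma$ the divisor $E_s$ is prime and dominates $Z_s$, so $\tau$ does not vanish
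on it. Hence, for $m$ sufficiently divisible, multiplication by a power of $\tau$ is an injection
\[
\frac{H^0(mA_s)}{H^0(m(A_s-tE_s))}\longrightarrow\frac{H^0(mL_s)}{H^0(m(L_s-tE_s))}.
\]
Counting dimensions,
\[
\vol(L_s)+\vol(A_s-tE_s)\geq\vol(L_s-tE_s)+A^d .
\]
Since $\Sigma$ is dense, Lemma \ref{volume} gives the same inequality over $\bb C$:
\begin{equation}\label{drop}
\vol(L)-\vol(L-tE)\geq A^d-\vol(A-tE).
\end{equation}

The right hand side is positive. Indeed, a section vanishing to order $mt$ along $Z$ vanishes to at least
that order at a point $z\in Z$. For small $t$ the corresponding divisor on the blow up of $z$ is ample, so
$\vol(A-tE)\le A^d-t^d$.

If $\ord_Z\|L\|$ were positive, the left hand side of \eqref{drop} would vanish for small $t$.
So $\ord_Z\|L\|=0$, and (c) shows that $Z\not\subset\mathbf B(D+3\epsilon H)$.
\end{proof}

We now translate this into a statement about sheaves. Below, $F$ is the absolute Frobenius.

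\begin{proposition}\label{frobenius}
Let $Q$ be a torsion free sheaf on a smooth projective variety $X$, and let $A$ be a divisor.
Suppose that for a dense set of closed points $s$ there is a map $F^*Q_s\to\cO(A_s)^{\oplus M}$ which is injective
at the generic point. Then $Q^*$ is weakly positive.
\end{proposition}
\begin{proof}
We may assume that $Q\neq0$. Choose a birational morphism $\mu:X'\to X$, with $X'$ smooth and projective, such
that $\cQ=\mu^*Q/\text{torsion}$ is locally free. By Lemma \ref{wp}(2) it is enough to show that $\cQ^*$ is weakly
positive.

Let $g:Y\to X'$ be the bundle of lines in $\cQ$, and let $\cO(-D)\subset g^*\cQ$ be the tautological line bundle,
so that $g_*\cO(mD)=S^m\cQ^*$. Put $f=\mu\circ g$. Choose a very ample $H'$ on $X'$ such that $H=D+g^*H'$ is ample,
and an integer $e$ such that $eH-f^*A$ is ample.

For $s$ in the given set, the pulled back map $F^*\mu^*Q_s\to\mu^*\cO(A_s)^{\oplus M}$ kills torsion, so it factors
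through $F^*\cQ_s$. Pull it back to $Y_s$ and restrict it to $F^*\cO(-D_s)=\cO(-pD_s)$. We obtain $M$ sections of
$pD_s+f^*A_s$. By injectivity they have no common zero on the generic fibre of $g$.

If $p\epsilon\geq e$ then $\epsilon H_s-\frac1pf^*A_s$ is ample, and so $\mathbf B(D_s+\epsilon H_s)$ does not dominate
$X'_s$. Removing finitely many characteristics leaves a dense set of points. Theorem \ref{lifting} therefore applies
to every subvariety $Z\subset Y$ which dominates $X'$. We conclude that $\mathbf B(D+\epsilon H)$ does not dominate
$X'$, for any rational $\epsilon>0$.

Fix such an $\epsilon$, and write $S^m$ for the generic stalk of $S^m\cQ^*$. We have found integers $a>0$ and
$0\le b\le\epsilon a$ such that the sections of $S^a\cQ^*\otimes\cO(bH')$ span a base point free subspace
$V\subset S^a$. By the Nullstellensatz there is an $m_0\geq a$ with $V\cdot S^{m-a}=S^m$ for all $m\geq m_0$.
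So every $S^m$ has the form $V^j\cdot S^{m-ja}$ with $0\le m-ja<m_0$.

Choose $c$ such that $S^i\cQ^*\otimes\cO(cH')$ is globally generated for all $i<m_0$. Then
$S^m\cQ^*\otimes\cO(kH')$ is generically generated whenever $k\geq\epsilon m+c$.
\end{proof}

\section{The positivity theorem}

We write $\psi_s$ for the $p$-curvature of $\cF_s$. Its kernel may depend on $s$ in an irregular way.
The next proposition lifts it to characteristic zero along a dense set of points.

\begin{proposition}\label{limit}
Let $\cF$ be a foliation on a smooth projective variety $X$, with a model over $S$, and let $\Sigma\subset S$ be a dense
set of closed points. Then there is a subfoliation $\cK\subset\cF$, defined over a larger model $S'\to S$, such that
\begin{enumerate}
\item $\cK_{s}=\ker\psi_{s}$ for a dense set of closed points $s\in S'$ lying above $\Sigma$, and
\item $(\cF/\cK)^*$ is weakly positive.
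\end{enumerate}
\end{proposition}
\begin{proof}
Let $r=\rk\cF$, which we may assume to be positive. As $T_X/\cF$ is torsion free, $\cF$ is the kernel of a map
$\pi:T_X\to\cV$ to a vector bundle. Choose an ample divisor $A$ such that the jet bundle $J^{r-1}\cV$ is a subbundle
of $\cO(A)^{\oplus M}$ for some $M$. Include all of this in the model, and assume that $p\geq r$ at every point of $S$.

The map $j^{r-1}:\cV_s\to J^{r-1}\cV_s$ is injective, and it is linear over $p$-th powers because $r-1<p$. So
\[
\cF_s\longrightarrow\cO(A_s)^{\oplus M},\qquad v\longmapsto j^{r-1}\big(\pi(v^p)\big),
\]
is a $p$-linear map of sheaves on $X_s$, with kernel $\ker\psi_s$. The quotient $Q(s)=\cF_s/\ker\psi_s$ is torsion free,
and we obtain a linear map
\begin{equation}\label{embedding}
F^*Q(s)\longrightarrow\cO(A_s)^{\oplus M}.
\end{equation}

This map is injective at the generic point. Indeed, let $K$ be the function field of $X_s$, and let $v_1,\dots,v_m$ give
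a basis of $Q(s)$ over $K$. By $p$-linearity the elements $\pi(v_i^p)$ are linearly independent over $K^p$.
By Lemma \ref{wronskian} their jets are linearly independent over $K$.

Taking determinants in \eqref{embedding}, and degrees with respect to $A$, we find
\[
p\deg Q(s)\le r\deg A .
\]
In particular $\deg Q(s)$ is bounded above independently of $s$. By Grothendieck's lemma \cite[Lemme 2.5]{Gro61},
the torsion free quotients of the fibres of $\cF$ whose degree is bounded above form a bounded family.
So the $Q(s)$, for $s\in\Sigma$, are closed points of a Quot scheme of finite type over $S$.

Since $\Sigma$ is dense, the closure of this set of points has an irreducible component $S'$ which dominates $S$.
Give $S'$ its reduced structure. The points $Q(s)$ which lie on $S'$ are dense in it. The function field of $S'$ is
finitely generated over that of $S$, so it embeds in $\bb C$ compatibly with $R\subset\bb C$. After shrinking, $S'$ is
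therefore a model.

The universal quotient defines a quotient $\cF\to Q$ on $X$, which is torsion free because this is an open condition
in flat families. Its kernel $\cK$ satisfies (1). By Lemma \ref{bracket}, the map $\wedge^2\cK\to Q$ induced by the
bracket vanishes on a dense set of fibres. So it is zero, and $\cK$ is a foliation.
Finally, (2) follows from \eqref{embedding} and Proposition \ref{frobenius}.
\end{proof}

By $p$-linearity, if two subsheaves are $p$-closed in $\cF$ then so is the saturation of their sum.
Hence there is a largest subsheaf which is $p$-closed in $\cF$. We denote it by $\cF'$.

\begin{theorem}\label{onestep}
Let $\cF$ be a foliation on a normal projective variety. Then $\cF'$ is a foliation and $(\cF/\cF')^*$ is weakly positive.
\end{theorem}
\begin{proof}
By Lemma \ref{wp}(2) we may replace $X$ by a resolution.
By Lemma \ref{bracket}, the saturation of $\cF'+[\cF',\cF']$ is $p$-closed in $\cF$. By maximality, $\cF'$ is a foliation.

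Consider the saturated subsheaves $\cG$ with $\cF'\subset\cG\subset\cF$ such that $(\cF/\cG)^*$ is weakly positive.
The sheaf $\cF$ is one of them. Choose one of smallest rank, and suppose that $\cG\neq\cF'$.

Then $\cG$ is not $p$-closed in $\cF$. So there is a dense set $\Sigma$ of closed points with
$\cF'_s\subset\ker\psi_s$ and $\cG_s\not\subset\ker\psi_s$. Let $\cK$ be given by Proposition \ref{limit}.
The maps $\cF'\to\cF/\cK$ and $\cG\to\cF/\cK$ are respectively zero and non-zero on a dense set of fibres.
Hence $\cF'\subset\cK$ and $\cG\not\subset\cK$.

The natural map
\[
(\cF/\cG)^*\oplus(\cF/\cK)^*\longrightarrow\big(\cF/(\cG\cap\cK)\big)^*
\]
is generically surjective. By Lemma \ref{wp}(1) its target is weakly positive. But $\cG\cap\cK$ contains $\cF'$ and has
smaller rank than $\cG$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\cF_0=\cF$ and $\cF_{i+1}=\cF_i'$, and let $k$ be the first index with $\cF_k'=\cF_k$.
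Then $\cF_k$ is arithmetically integrable, and Theorem \ref{onestep} gives the weak positivity.

An arithmetically integrable subfoliation of $\cF_i$ is $p$-closed in $\cF_i$, so it lies in $\cF_{i+1}$.
Hence $\cF_k$ contains every arithmetically integrable subfoliation of $\cF$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{curves} and \ref{conditional}]
Outside a subset of codimension 2 the variety $X$ is smooth and each $\cF_i$ is a subbundle of $T_X$.
There $(\cF/\far)^*$ is an iterated extension of the bundles $(\cF_i/\cF_{i+1})^*$.
Extensions of nef bundles are nef, so Lemma \ref{wp}(3) shows that $(\cF/\far)^*$ is nef on very general curves.
An ample bundle on a curve has no non-zero map to the dual of a nef bundle. This proves Corollary \ref{curves}.

Under the conjecture $\far$ is algebraically integrable, so it vanishes when $\cF$ is purely transcendental.
\end{proof}

\section{Irrational singularities}

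It remains to bound $\cF'$ in terms of the singularities of $\cF$.

\subsection{Leading terms}
Let $x_1,\dots,x_n$ be algebraic local coordinates at a smooth point of some birational model of $X$.
Choose positive weights $w_1,\dots,w_n$ which are linearly independent over $\bb Q$, and let $w$ be the monomial valuation
with $w(x_i)=w_i$. Its residue field is $\bb C$. Put $\delta_i=x_i\partial/\partial x_i$.

\begin{defn}
A rational vector field $v=\sum f_i\delta_i$ is {\bf bounded} if $w(f_i)\geq0$ for all $i$. Its {\bf residue} is the vector
of residues $(\bar f_1,\dots,\bar f_n)\in\bb C^n$. The {\bf leading space} $\mathfrak a_w(\cG)$ of a saturated subsheaf
$\cG\subset T_X$ is the set of residues of its bounded elements.
\end{defn}

Suppose that $\cG$ has rank $r$. Apply Gaussian elimination to a basis, always choosing a pivot of smallest value.
After renumbering the coordinates we get a basis
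\[
\delta_j+\sum_{i>r}f_{ji}\delta_i,\qquad 1\le j\le r,\qquad w(f_{ji})\geq0.
\]
This shows that $\dim\mathfrak a_w(\cG)=r$. It also shows that every linear form vanishing on $\mathfrak a_w(\cG)$ is the
residue of a form $\sum g_i\,dx_i/x_i$, with $w(g_i)\geq0$, which vanishes on $\cG$.

The same definitions make sense in characteristic $p$. A bounded vector field with residue $b$ preserves the filtration
defined by $w$, and acts on the associated graded ring as $\sum b_i\delta_i$. Since $\delta_i^p=\delta_i$, we see that
\begin{equation}\label{residue}
v^p\text{ is bounded, with residue }(b_1^p,\dots,b_n^p).
\end{equation}
For finitely many given complex rational functions, the leading monomials are unchanged by reduction at almost all $s$.

\begin{example}\label{linearpart}
Take all the weights in the interval $(1,2)$. Then every monomial of degree at least 2 has larger value than every $x_i$.
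So a vector field which vanishes at the origin, with linear part $\sum b_i\delta_i$, is bounded with residue $b$.

Likewise, suppose that $\cF$ is defined by $\sum\lambda_i\,d\hat x_i/\hat x_i$ in formal coordinates $\hat x_i$.
Choose algebraic coordinates $x_i$ which agree with the $\hat x_i$ to first order. For bounded $v$ the functions
$v(\hat x_i)/\hat x_i$ and $v(x_i)/x_i$ have the same residue. So $\mathfrak a_w(\cF)$ is the hyperplane $\sum\lambda_ib_i=0$.
\end{example}

We need a variant of Kronecker's theorem.

\begin{lemma}\label{kronecker}
Let $\beta_1,\dots,\beta_m\in\bb C$ be linearly independent over $\bb Q$, and let $\gamma\in\bb C^m$.
If $\sum\gamma_l\beta_l^p=0$ in $k(s)$ for almost all $s$, then $\gamma=0$.
\end{lemma}
\begin{proof}
Let $k$ be the fraction field of a ring $R$ containing the $\beta_l$ and $\gamma_l$. Enlarging $R$, we may assume that the
number field $k_0=k\cap\overline{\bb Q}$ is Galois over $\bb Q$. Let $V\subset k^m$ be the subspace of all vectors $\gamma$ with
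the stated property.

Take $\gamma\in V$ and a derivation $\partial$ of $k$. After shrinking $S$, the derivation preserves $R$, and
$\sum\gamma_l\beta_l^p\in pR$ for every $p$, since $R/pR$ is reduced. As $\partial(\beta_l^p)\in pR$, we get
$\partial\gamma\in V$. By Lemma \ref{descent}, if $V\neq0$ then $V$ contains a vector $\gamma\in k_0^m$ with some entry
equal to 1.

Let $\sigma\in\operatorname{Gal}(k_0/\bb Q)$. By Chebotarev's theorem there are infinitely many primes of $k_0$ modulo which
$\gamma_l\equiv\sigma(\gamma_l)^p$ for all $l$. So $\sum\sigma(\gamma_l)\beta_l$ vanishes at a dense set of closed points,
and hence it is zero. Summing over $\sigma$ gives a non-trivial rational relation among the $\beta_l$, a contradiction.
\end{proof}

\begin{proposition}\label{leading}
For every choice of coordinates and weights, $\rk\cF'\le\dim_{\bb Q}\big(\mathfrak a_w(\cF)\cap\bb Q^n\big)$.
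\end{proposition}
\begin{proof}
Let $v\in\cF'$ be bounded with residue $b$. Write $b=\sum\beta_le_l$, where $e_l\in\bb Q^n$ and the $\beta_l$ are linearly
independent over $\bb Q$.

Let $\lambda$ be a linear form vanishing on $\mathfrak a_w(\cF)$. It is the residue of a form $\omega$ which vanishes on $\cF$.
For almost all $s$ we have $\omega_s(v_s^p)=0$. Taking residues and using \eqref{residue}, we get
\[
0=\sum_i\lambda_ib_i^p=\sum_l\lambda(e_l)\beta_l^p\quad\text{in }k(s).
\]
By Lemma \ref{kronecker}, $\lambda(e_l)=0$ for all $l$. As $\lambda$ was arbitrary, each $e_l$ lies in $\mathfrak a_w(\cF)$.
So $\mathfrak a_w(\cF')$ is contained in the span of $\mathfrak a_w(\cF)\cap\bb Q^n$.
\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Theorem \ref{irrational}]
By Example \ref{linearpart} and a count of dimensions, $\mathfrak a_w(\cF)=\mathfrak a$ for suitable weights.
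Proposition \ref{leading} gives $\cF'=0$, and Theorem \ref{onestep} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
By hypothesis $\rk\cF'\le1$, and $(\cF/\cF')^*$ is weakly positive by Theorem \ref{onestep}.
If $\cF'=0$ we are done by Lemma \ref{wp}(3).

Otherwise consider the rank 1 foliation $\cF'$ on a resolution of $X$. If its canonical class is not pseudo-effective, then
its general leaves are rational curves \cite{BM16}, \cite{CP19}. If it is pseudo-effective, then $(\cF')^*$ is weakly positive
on $X$ by Lemma \ref{wp}(2). In that case $\cF^*$ is, outside codimension 2, an extension of two weakly positive sheaves,
so it is nef on very general curves.

For the last statement, Example \ref{linearpart} gives a leading space which is a hyperplane not defined over $\bb Q$.
Proposition \ref{leading} then shows that $\cF'\neq\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallrank}]
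By Lemma \ref{wp}(2) we may assume that $X$ is smooth. Let $v$ be the given vector field. Its eigenvalues $b_1,\dots,b_n$ are
distinct, so in suitable coordinates $v$ is bounded with residue $b$.

Let $k$ be the fraction field of $R$. The iterated derivatives of $b$ under derivations of $k$ span a subspace of $k^n$.
By Lemma \ref{descent} this subspace is defined over $k\cap\overline{\bb Q}$, so it is all of $k^n$ by hypothesis.
Thus, after shrinking $S$, some $n$ of these derivatives form an invertible matrix over $R$.

It follows that no non-trivial $\bb F_p$-linear combination of the $b_i$ vanishes on a non-empty open subset of
$S\otimes\bb F_p$. For each $p$ there are only finitely many such combinations. So the set $\Sigma$ of closed points at which
the $b_i$ are linearly independent over $\bb F_p$ is dense.

For $s\in\Sigma$ the Moore determinant $\det(b_i^{p^j})$, with $1\le i\le n$ and $0\le j<n$, is non-zero in $k(s)$.
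By \eqref{residue} the derivations $v_s,v_s^p,\dots,v_s^{p^{n-1}}$ are linearly independent. So a rational function killed
by $\cF_s$ is killed by all derivations, and is a $p$-th power. Lemma \ref{rankbound} gives
$1\le\rk(\cF_s/\ker\psi_s)\le q$. The theorem now follows from Proposition \ref{limit} applied to $\Sigma$.
\end{proof}

\end{document}
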